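\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cK{{\mathcal K}}
\def\fm{{\mathfrak m}}
\def\bi{\text{\boldmath$i$}}
\def\bj{\text{\boldmath$j$}}
\def\eps{{\varepsilon}}
\def\phi{{\varphi}}
\def\La{{\Lambda}}
\def\al{{\alpha}}
\def\de{{\delta}}
\def\tT{{\widetilde T}}
\def\tpsi{{\widetilde\psi}}

\begin{document}

\title[The Brundan--Kleshchev isomorphism]{A short proof of the Brundan--Kleshchev isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that blocks of cyclotomic Hecke algebras are
cyclotomic Khovanov--Lauda algebras of type A. If one works over power series
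and leaves out the braid and cyclotomic relations, the two presentations
describe a single algebra, which has an evident basis. In this algebra the
omitted relations of one presentation are unit multiples of those of the other.
The argument is valid over any field and covers the degenerate and
non-degenerate cases at once. It does not use the basis theorems or the
polynomial representations of the affine algebras.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BK}, Brundan and Kleshchev identified the blocks of cyclotomic Hecke
algebras with cyclotomic quotients of the graded algebras of Khovanov and Lauda
\cite{KL} and Rouquier \cite{R}. We give a proof of their theorem in which the
main calculation is the expansion of one product of three binomials.

We begin with the statement. Throughout, $F$ is a field and $q\in F^\times$.
Write $e$ for the characteristic of $F$ if $q=1$, and for the multiplicative
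order of $q$ if $q\neq1$, with $e:=0$ when that order is infinite. In particular
$e\neq 1$. Put $I:=\Z/e\Z$ and
$$
\de:=\begin{cases}1&\text{if $q=1$},\\ 0&\text{if $q\neq1$},\end{cases}
\qquad\qquad
v_i:=\begin{cases}i&\text{if $q=1$},\\ q^i&\text{if $q\neq1$}\end{cases}
\qquad(i\in I).
$$
The scalars $v_i\in F$ are distinct, and $v_{i+1}=qv_i+\de$. For $i,j\in I$ we
write $i\rightarrow j$ or $j\leftarrow i$ when $j=i+1\neq i-1$, and
$i\rightleftarrows j$ when $j=i+1=i-1$.

Fix a dominant weight $\La$, that is, a finitely supported family of
non-negative integers $(\La,\al_i)$ indexed by $i\in I$. For $d\geq1$, let
$H^\La_d$ be the $F$-algebra generated by commuting elements $X_1,\dots,X_d$ and
by $T_1,\dots,T_{d-1}$, with relations
\begin{align}
T_rX_s&=X_sT_r\qquad\text{if $s\neq r,r+1$};\label{H1}\\
T_rX_{r+1}-X_rT_r&=X_{r+1}T_r-T_rX_r=(q-1)X_{r+1}+\de;\label{H2}\\
T_r^2&=(q-1)T_r+q;\label{H3}\\
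T_rT_s&=T_sT_r\qquad\text{if $|r-s|>1$};\label{H4}\\
T_rT_{r+1}T_r&=T_{r+1}T_rT_{r+1};\label{H5}\\
\textstyle\prod_{i\in I}(X_1-v_i)^{(\La,\al_i)}&=0.\label{H6}
\end{align}
For $q=1$ this is the degenerate cyclotomic Hecke algebra. For $q\neq1$ it is
the usual cyclotomic Hecke algebra: given \eqref{H3}, the relation \eqref{H2}
says that $T_rX_rT_r=qX_{r+1}$, and then \eqref{H6} makes every $X_r$
invertible.

Fix also $\al=\sum_{i\in I}n_i\al_i$ with non-negative integers $n_i$ adding up
to $d$. Let $I^\al$ be the set of tuples $\bi=(i_1,\dots,i_d)$ in which each
$i\in I$ occurs $n_i$ times. The symmetric group $S_d$ permutes the places of
these tuples, and $s_r$ denotes the transposition $(r,r+1)$. Let
$e(\bi)\in H^\La_d$ be the idempotent which projects onto the generalized
eigenspace of $(X_1,\dots,X_d)$ for the eigenvalues $(v_{i_1},\dots,v_{i_d})$.
The sum $e_\al:=\sum_{\bi\in I^\al}e(\bi)$ is central (see \S\ref{SBlocks}), and
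we set
$$
H^\La_\al:=e_\al H^\La_d.
$$
By \cite{LM,B} this algebra is a block whenever it is non-zero, a fact we shall
not need. The {\em Khovanov--Lauda generators} of \cite{BK} are explicit elements
\begin{equation}\label{gens}
e(\bi)\ \ (\bi\in I^\al),\qquad y_1,\dots,y_d,\qquad\psi_1,\dots,\psi_{d-1}
\end{equation}
of $H^\La_\al$. Their definition is recalled in \eqref{ydef} and \eqref{psidef}.

\begin{MainTheorem}[Brundan--Kleshchev]
The elements \eqref{gens} generate $H^\La_\al$, and the following is a complete
set of relations between them:
\begin{gather}
e(\bi)e(\bj)=\de_{\bi,\bj}e(\bi),\qquad
{\textstyle\sum_{\bi\in I^\al}}e(\bi)=1;\label{R0}\\
y_re(\bi)=e(\bi)y_r,\qquad y_ry_s=y_sy_r;\label{R00}\\
\psi_re(\bi)=e(s_r{\cdot}\bi)\psi_r,\qquad
\psi_ry_s=y_s\psi_r\quad\text{if $s\neq r,r+1$};\label{R1}\\
(\psi_ry_{r+1}-y_r\psi_r)e(\bi)=(y_{r+1}\psi_r-\psi_ry_r)e(\bi)
=\de_{i_r,i_{r+1}}e(\bi);\label{R2}\\
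\psi_r^2e(\bi)=\begin{cases}
0&\text{if $i_r=i_{r+1}$},\\
(y_{r+1}-y_r)e(\bi)&\text{if $i_r\rightarrow i_{r+1}$},\\
(y_r-y_{r+1})e(\bi)&\text{if $i_r\leftarrow i_{r+1}$},\\
-(y_{r+1}-y_r)^2e(\bi)&\text{if $i_r\rightleftarrows i_{r+1}$},\\
e(\bi)&\text{otherwise};
\end{cases}\label{R3}\\
\psi_r\psi_s=\psi_s\psi_r\quad\text{if $|r-s|>1$};\label{R4}\\
\begin{aligned}
&(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})e(\bi)\\
&\qquad=\begin{cases}
e(\bi)&\text{if $i_{r+2}=i_r\rightarrow i_{r+1}$},\\
-e(\bi)&\text{if $i_{r+2}=i_r\leftarrow i_{r+1}$},\\
(y_r-2y_{r+1}+y_{r+2})e(\bi)&\text{if $i_{r+2}=i_r\rightleftarrows i_{r+1}$},\\
0&\text{otherwise};
\end{cases}
\end{aligned}\label{R5}\\
y_1^{(\La,\al_{i_1})}e(\bi)=0.\label{R6}
\end{gather}
\end{MainTheorem}

Several proofs are known. The original one \cite{BK} derives each set of
relations from the other, once for $q=1$ and once for $q\neq1$, and each of the
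four checks of the braid relation splits into five cases. Rouquier
\cite[\S3.2]{R} and Webster \cite{W} instead match the polynomial
representations of the two affine algebras after localizing or completing. For
this one must know that both representations exist and are faithful, so the
braid relations are dealt with in the proofs of the two basis theorems. Hu and
Mathas \cite{HM} obtain a deformation of the theorem from seminormal forms, using
a presentation which, like the one above, includes $q=1$.

The closest proof to ours is the short one of Kong and Li \cite{KoL}; see
\cite{KoL2} for related results in other types. They realize both algebras as
the same quotient of a third one. They also write $\psi_r$ as a rescaled
intertwining element plus a rational function, and expand
$\psi_r\psi_{r+1}\psi_r$ accordingly. Both of these ideas appear below. Their
third algebra is built from the affine Hecke algebra, and the argument relies on
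the Bernstein basis, on the description of the center, on the braid relations for
intertwining elements from \cite{Lu}, and on straightening modulo the braid
relations on each side.

Our observation is that all of these ingredients can be dropped, because the
braid relations never have to be {\em proved} in the third algebra. They only
have to be {\em compared}. So we replace $S_d$ by a free product of groups of
order two, where every element has just one reduced word. This gives an algebra
$B$ whose presentations can be read off at once. One identity, \eqref{I4},
applies to both the $T_r$ and the $\psi_r$, and shows that \eqref{H5} and
\eqref{R5} differ in $B$ by a unit. The only result we quote is that $H^\La_d$ is
finite dimensional, which is needed already to define $e(\bi)$.

Some of the tools are classical. Triangularity in a skew group ring is used as in
Kostant and Kumar \cite{KK}. Braid relations for operators of the form
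$a+bs_r$ were studied by Gutkin \cite{G} and by Bressler and Evens \cite{BE}.
The formulas \eqref{tilde} are modelled on the Demazure--Lusztig operators and
on the polynomial representation of \cite{KL,R}.

In \S2 we set up the coefficient ring and show that the relations force the
$y_r$ to be nilpotent. In \S3 we construct $B$, compare the two sets of relations
inside it, and deduce the Main Theorem.

\section{Preliminaries}

\subsection{Power series and divided differences}\label{SPower}
Let
$$
\cO:=\bigoplus_{\bi\in I^\al}F[[y_1,\dots,y_d]]\,e(\bi)
$$
be a product of power series rings, where $e(\bi)$ is the identity of the factor
indexed by $\bi$. Let $\cK\supseteq\cO$ be the product of their fields of
fractions. The group $S_d$ acts on both rings by ${}^wy_r=y_{w(r)}$ and
${}^we(\bi)=e(w{\cdot}\bi)$.

Let $\fm$ be the ideal of $\cO$ generated by $y_1,\dots,y_d$. We say that a
subset of $\cO$ {\em generates $\cO$ topologically} if it generates the algebra
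$\cO/\fm^N$ for every $N$. The $y_r$ and $e(\bi)$ form such a set. Consequently,
if an $F$-algebra $A$ contains elements $e(\bi)$ and nilpotent elements $y_r$
satisfying \eqref{R0} and \eqref{R00}, there is a unique homomorphism
\begin{equation}\label{eval}
\cO\to A,\qquad e(\bi)\mapsto e(\bi),\quad y_r\mapsto y_r,
\end{equation}
and it vanishes on $\fm^N$ for $N\gg0$.

Call a family $(a_{r,s})_{1\leq r\neq s\leq d}$ in $\cK$ {\em equivariant} if
${}^wa_{r,s}=a_{w(r),w(s)}$ for all $w\in S_d$. For any such family we abbreviate
$$
a_r:=a_{r,r+1}.
$$
We need the following equivariant families:
\begin{gather}
\eps_{r,s}:=\sum_{\bi\,:\,i_r=i_s}e(\bi),\qquad
m_{r,s}e(\bi):=\begin{cases}
(y_s-y_r)^{-1}e(\bi)&\text{if $i_r=i_s$},\\
(y_r-y_s)e(\bi)&\text{if $i_r=i_s+1$},\\
e(\bi)&\text{otherwise},
\end{cases}\label{mdef}\\
k_{r,s}:=\eps_{r,s}m_{r,s}=\frac{\eps_{r,s}}{y_s-y_r},\qquad
g_{r,s}:=m_{r,s}m_{s,r}-k_{r,s}k_{s,r}.\label{kdef}
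\end{gather}
The operator $f\mapsto k_r(f-{}^{s_r}f)$ is the usual divided difference on the
factors with $i_r=i_{r+1}$, and is zero on the others. Hence
\begin{equation}\label{divdiff}
k_r(f-{}^{s_r}f)\in\cO\qquad\text{for all $f\in\cO$.}
\end{equation}

\subsection{Cyclotomic Khovanov--Lauda algebras}
Let $R^\La_\al$ be the $F$-algebra with formal generators \eqref{gens} and
relations \eqref{R0}--\eqref{R6}. The right hand side of \eqref{R3} is
$g_re(\bi)$. Suppose that $i_r=i_{r+2}$. Then the $\bi$-component of
$g_r-g_{r+1}$ is
$$
y_{r+2}-y_r,\qquad y_r-y_{r+2},\qquad (y_{r+2}-y_{r+1})^2-(y_r-y_{r+1})^2
$$
in the first three cases of \eqref{R5} respectively, and is zero otherwise.
Dividing by $y_{r+2}-y_r$, we see that \eqref{R3} and \eqref{R5} may be written as
\begin{equation}\label{compact}
\psi_r^2=g_r,\qquad
\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1}=k_{r,r+2}(g_r-g_{r+1}),
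\end{equation}
where both right hand sides are polynomials in the $y_s$ and $e(\bi)$.

The next statement is \cite[Lemma 2.1]{BK}. We prove it by a variant of their
argument.

\begin{Lemma}\label{LNil}
Each $y_r\in R^\La_\al$ is nilpotent.
\end{Lemma}

\begin{proof}
For $r=1$ this follows from \eqref{R6}. Suppose that $y_r^n=0$, where $r<d$, and
put $y:=y_{r+1}-y_r$. The idempotent $\eps_r$ commutes with $\psi_r$, and
$y\psi_r+\psi_ry=2\eps_r$ by \eqref{R2}. So the element
$\phi:=y\psi_r-\eps_r=\eps_r-\psi_ry$ satisfies
\begin{align*}
\phi y_r&=y(y_{r+1}\psi_r-\eps_r)-\eps_ry_r=y_{r+1}\phi,\\
\phi^2&=(y\psi_r-\eps_r)(\eps_r-\psi_ry)=\eps_r-y^2g_r.
\end{align*}
Therefore $0=\phi y_r^n\phi=y_{r+1}^n(\eps_r-y^2g_r)$. Now work in the commutative
subalgebra generated by the $y_s$ and $e(\bi)$. Modulo $y_r$, the element
$(\eps_r-y^2g_r)e(\bi)$ equals $\pm y_{r+1}^{n'}e(\bi)$ for some $n'\geq0$. Thus
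$y_{r+1}^{n+n'}e(\bi)$ is a multiple of $y_r$, so it is nilpotent. This holds
for every $\bi$, hence $y_{r+1}$ is nilpotent.
\end{proof}

\section{The degenerate and non-degenerate cases}

\subsection{Blocks of cyclotomic Hecke algebras}\label{SBlocks}
The algebra $H^\La_d$ is finite dimensional; see \cite{AK} for $q\neq1$ and
\cite[Theorem 7.5.6]{K} for $q=1$. So the subalgebra generated by
$X_1,\dots,X_d$ is a product of local algebras. By definition, $e(\bi)$ is the
identity of the factor in which every $X_r-v_{i_r}$ is nilpotent, or zero if there
is no such factor. On any $H^\La_d$-module $M$, it acts as the identity on the
{\em weight space}
$$
M_\bi:=\{x\in M\mid (X_r-v_{i_r})^Nx=0\text{ for all $r$ and $N\gg0$}\}
$$
and as zero on $M_\bj$ for $\bj\neq\bi$. By \eqref{H2}, both $X_r+X_{r+1}$ and
$X_rX_{r+1}$ commute with $T_r$, so symmetric polynomials in $X_1,\dots,X_d$ are
central. Since $I^\al$ is an $S_d$-orbit, $e_\al$ is the projection onto a
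simultaneous generalized eigenspace of the elementary symmetric polynomials.
This is why it is central.

We keep the names $X_r$ and $T_r$ for $e_\al X_r$ and $e_\al T_r$. Let
$\kappa_i:=1$ if $q=1$ and $\kappa_i:=-q^i$ if $q\neq1$. The elements
\begin{equation}\label{ydef}
y_r:=\sum_{\bi\in I^\al}\kappa_{i_r}^{-1}(X_r-v_{i_r})e(\bi)\in H^\La_\al
\end{equation}
are nilpotent, so \eqref{eval} gives a homomorphism $\cO\to H^\La_\al$. It sends
\begin{equation}\label{Xdef}
X_r:=\sum_{\bi\in I^\al}(v_{i_r}+\kappa_{i_r}y_r)e(\bi)\in\cO
\end{equation}
to the element of the same name. The points $(v_{i_1},\dots,v_{i_d})\in F^d$ are
distinct, so the Chinese remainder theorem shows that $X_1,\dots,X_d$ generate
$\cO$ topologically.

As ${}^wX_r=X_{w(r)}$, we get one more equivariant family in $\cK$ by setting
\begin{equation}\label{hdef}
h_{r,s}:=\frac{(q-1)X_s+\de}{X_s-X_r},\qquad\text{so that}\qquad
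1+h_{r,s}=\frac{qX_s+\de-X_r}{X_s-X_r}.
\end{equation}
Consider the $\bi$-component of the last fraction. Its denominator is
$\kappa_{i_r}(y_s-y_r)$ if $i_r=i_s$, and is an invertible power series
otherwise. Since $qv_i+\de=v_{i+1}$ and $q\kappa_i=\kappa_{i+1}$, its numerator
is $\kappa_{i_r}(y_s-y_r)$ if $i_r=i_s+1$, and is an invertible power series
otherwise. Comparing with \eqref{mdef}, we find that
\begin{equation}\label{unit}
(1-\eps_{r,s})h_{r,s}\in\cO,\qquad (1+h_{r,s})\,m_{r,s}^{-1}\in\cO^\times.
\end{equation}

\subsection{Intertwining elements}
Let $W$ be the group with generators $s_1,\dots,s_{d-1}$ and relations $s_r^2=1$,
{\em and no others}. Each $w\in W$ is given by a unique {\em reduced word},
meaning a word in which adjacent letters are distinct. The group $W$ acts on
$\cK$ through its quotient $S_d$. We work in the skew group ring
$$
\cK\rtimes W=\bigoplus_{w\in W}\cK w,\qquad wf={}^wf\,w\quad(f\in\cK).
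$$
The elements of $\cK s_r$ play the role of intertwining elements.

Say that an equivariant family $(a_{r,s})$ is {\em admissible with constant}
$t\in F$ if
\begin{equation}\label{adm}
a_{r,s}+a_{s,r}=t,\qquad a_ra_{r+1}=a_{r,r+2}(a_r+a_{r+1}-t)
\end{equation}
for all indices for which these expressions are defined.

\begin{Lemma}\label{LAdm}
The families $(h_{r,s})$ and $(k_{r,s})$ are admissible, with constants $q-1$ and
$0$ respectively.
\end{Lemma}

\begin{proof}
The first equation in \eqref{adm} is immediate. For the second we may take
$r=1$. Put $D_s:=(q-1)X_s+\de$, so that $h_1-(q-1)=D_1/(X_2-X_1)$. After clearing
denominators, the equation for $h$ is $D_3$ times
$$
D_2(X_3-X_1)=D_1(X_3-X_2)+D_3(X_2-X_1),
$$
which holds because $D_s$ is an affine function of $X_s$. For $k$, note that
$\eps_{1,2}\eps_{2,3}=\eps_{1,3}\eps_{1,2}=\eps_{1,3}\eps_{2,3}$, and use the same
identity with $1$ and $y_s$ in place of $D_s$ and $X_s$.
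\end{proof}

The following lemma contains the main calculation of the paper.

\begin{Lemma}\label{LKey}
Let $(a_{r,s})$ be admissible with constant $t$. For $1\leq r<d$, take any
$\phi_r\in\cK s_r$, and put
$$
\tau_r:=a_r+\phi_r,\qquad z_r:=\phi_r^2-a_{r,r+1}a_{r+1,r}\in\cK.
$$
Then the following hold in $\cK\rtimes W$:
\begin{gather}
\tau_rf-{}^{s_r}f\,\tau_r=a_r(f-{}^{s_r}f)\qquad\text{for $f\in\cK$};\label{I1}\\
\tau_r^2=t\tau_r+z_r;\label{I2}\\
\tau_r\tau_s-\tau_s\tau_r=\phi_r\phi_s-\phi_s\phi_r\qquad
\text{if $|r-s|>1$};\label{I3}\\
\begin{aligned}
&\tau_r\tau_{r+1}\tau_r-\tau_{r+1}\tau_r\tau_{r+1}-a_{r,r+2}(z_r-z_{r+1})\\
&\hspace{40mm}=\phi_r\phi_{r+1}\phi_r-\phi_{r+1}\phi_r\phi_{r+1}.
\end{aligned}\label{I4}
\end{gather}
\end{Lemma}

\begin{proof}
We have $\phi_rf={}^{s_r}f\,\phi_r$, which is \eqref{I1}. In particular
$\phi_ra_r=(t-a_r)\phi_r$, so $\tau_r^2=a_r^2+t\phi_r+\phi_r^2=t\tau_r+z_r$.
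Also $\phi_r$ commutes with $a_s$ when $|r-s|>1$, which gives \eqref{I3}.

For \eqref{I4}, take $r=1$ to lighten the notation, and write $a:=a_{1,2}$,
$b:=a_{2,3}$, $c:=a_{1,3}$. We use $ab=c(a+b-t)$ together with the rules
\begin{align*}
\phi_1a&=(t-a)\phi_1,&\phi_1b&=c\phi_1,&\phi_1c&=b\phi_1,&\phi_1^2&=z_1+a(t-a),\\
\phi_2b&=(t-b)\phi_2,&\phi_2a&=c\phi_2,&\phi_2c&=a\phi_2,&\phi_2^2&=z_2+b(t-b).
\end{align*}
The product $\tau_1\tau_2\tau_1=(a+\phi_1)(b+\phi_2)(a+\phi_1)$ expands to
$$
\phi_1\phi_2\phi_1+b\phi_1\phi_2+a\phi_2\phi_1
+\big(ab+c(t-a)\big)\phi_1+ac\phi_2+a^2b+c\phi_1^2.
$$
Here $ab+c(t-a)=bc$, and so $a^2b+c\phi_1^2=cz_1+abc$. Thus
$$
\tau_1\tau_2\tau_1-cz_1-\phi_1\phi_2\phi_1
=b\phi_1\phi_2+a\phi_2\phi_1+bc\phi_1+ac\phi_2+abc.
$$
Interchanging $(a,\phi_1,z_1)$ with $(b,\phi_2,z_2)$ preserves the rules we used,
and fixes the right hand side. So the right hand side is also equal to
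$\tau_2\tau_1\tau_2-cz_2-\phi_2\phi_1\phi_2$.
\end{proof}

Since $W$ has no braid relations, it is easy to write down homomorphisms from the
algebra generated by $\cO$ and the $\tau_r$.

\begin{Lemma}\label{LUniv}
In the situation of Lemma~\ref{LKey}, assume for each $r$ that
$\phi_r\in\cK^\times s_r$, that $z_r\in\cO$, and that the operator
$\Delta_r:f\mapsto a_r(f-{}^{s_r}f)$ preserves $\cO$. Let $\pi:\cO\to A$ be a
homomorphism of the form \eqref{eval}, and let $\tau_r'\in A$ satisfy
\begin{equation}\label{univ}
(\tau_r')^2=t\tau_r'+\pi(z_r),\qquad
\tau_r'\pi(f)-\pi({}^{s_r}f)\tau_r'=\pi(\Delta_rf)
\end{equation}
for all $r$ and all $f$ in some set which generates $\cO$ topologically. Then
$\pi$ extends to a homomorphism from the subalgebra
$\langle\cO,\tau_1,\dots,\tau_{d-1}\rangle$ of $\cK\rtimes W$ to $A$, with
$\tau_r\mapsto\tau_r'$.
\end{Lemma}

\begin{proof}
We have $\Delta_r(ff')=\Delta_r(f)f'+{}^{s_r}f\,\Delta_r(f')$. It follows that
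the elements $f\in\cO$ satisfying \eqref{univ} form a subalgebra, and also that
$\Delta_r(\fm^{N+1})\subseteq\fm^N$. If $N$ is so large that $\pi(\fm^N)=0$, this
subalgebra therefore contains $\fm^{N+1}$, and hence is all of $\cO$.

Let $C$ be the abstract algebra generated by $\cO$ and symbols $\tau_r$, subject
to \eqref{I1} for $f\in\cO$ and to \eqref{I2}. We have just shown that $\pi$
extends to $C$, so it is enough to see that the natural map $C\to\cK\rtimes W$ is
injective. For $w\in W$ with reduced word $s_{r_1}\cdots s_{r_n}$, put
$\tau_w:=\tau_{r_1}\cdots\tau_{r_n}$. The two relations let us move coefficients
to the left and remove squares, so the $\tau_w$ span $C$ as a left $\cO$-module.
The image of $\tau_w$ in $\cK\rtimes W$ is an element of $\cK^\times w$ plus a
$\cK$-linear combination of shorter elements of $W$. So these images are linearly
independent over $\cO$.
\end{proof}

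\subsection{\boldmath Khovanov--Lauda generators of $H^\La_\al$}
Choose any equivariant family $(u_{r,s})$ of units of $\cO$ such that
\begin{align}
k_{r,s}u_{r,s}&=\eps_{r,s}(1+h_{r,s}),\label{U1}\\
m_{r,s}m_{s,r}\,u_{r,s}u_{s,r}&=(1+h_{r,s})(1+h_{s,r}).\label{U2}
\end{align}
By \eqref{unit}, one possible choice is $u_{r,s}=(1+h_{r,s})m_{r,s}^{-1}$. Put
\begin{equation}\label{pdef}
p_r:=k_ru_r-h_r=\eps_r-(1-\eps_r)h_r,
\end{equation}
which belongs to $\cO$ by \eqref{unit}. Using the homomorphism
$\cO\to H^\La_\al$, define
\begin{equation}\label{psidef}
\psi_r:=(T_r+p_r)u_r^{-1}\in H^\La_\al.
\end{equation}

\begin{Remark}
These are the generators of \cite[\S3.3, \S4.3]{BK}, with the same freedom of
choice. The $\bi$-components of $p_r$ and $u_r$ are the power series called
$p_r(\bi)$ and $q_r(\bi)$ there if $q=1$, and $P_r(\bi)$ and $Q_r(\bi)$ if
$q\neq1$. The three conditions imposed there on $q_r(\bi)$ or $Q_r(\bi)$
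correspond to \eqref{U1}, \eqref{U2} and equivariance. Here we understand that
these power series depend on $\bi$ only through $(i_r,i_{r+1})$. That is so in
the examples of \cite{BK}, and is implicit in their verification of \eqref{R4}.
\end{Remark}

\subsection{\boldmath Two sets of generators of $B$}\label{SB}
In $\cK\rtimes W$, define
\begin{equation}\label{tilde}
\begin{aligned}
\Theta_r&:=(1+h_r)s_r,&\qquad\tT_r&:=h_r+\Theta_r,\\
\Phi_r&:=\Theta_ru_r^{-1},&\tpsi_r&:=k_r+\Phi_r.
\end{aligned}
\end{equation}
By \eqref{pdef} we have
\begin{equation}\label{change}
\tpsi_r=(\tT_r+p_r)u_r^{-1}.
\end{equation}
As $p_r\in\cO$ and $u_r\in\cO^\times$, we can define
$$
B:=\langle\cO,\tT_1,\dots,\tT_{d-1}\rangle
=\langle\cO,\tpsi_1,\dots,\tpsi_{d-1}\rangle\subseteq\cK\rtimes W.
$$
We have $\Theta_r^2=(1+h_{r,r+1})(1+h_{r+1,r})=q+h_{r,r+1}h_{r+1,r}$, and then
\eqref{U2} gives $\Phi_r^2=m_{r,r+1}m_{r+1,r}=g_r+k_{r,r+1}k_{r+1,r}$. So, by
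Lemma~\ref{LAdm}, we can apply Lemma~\ref{LKey} to each row of this table:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
a_{r,s}&t&\phi_r&\tau_r&z_r\\ \hline
h_{r,s}&q-1&\Theta_r&\tT_r&q\\
k_{r,s}&0&\Phi_r&\tpsi_r&g_r
\end{array}
\end{equation}
The assumptions on $\phi_r$, $z_r$ and $\Delta_r$ in Lemma~\ref{LUniv} also hold
for both rows. Indeed $1+h_r\in\cK^\times$ by \eqref{unit}, and $\Delta_r$
preserves $\cO$ by \eqref{divdiff} and the equation $h_r=k_ru_r-p_r$.

For the first row, the equations \eqref{I1} with $f=X_s$ and \eqref{I2} are
precisely the relations \eqref{H1}--\eqref{H3}. For the second row, the equations
\eqref{I1} with $f=e(\bi),y_s$ and \eqref{I2} are precisely
\eqref{R1}--\eqref{R3}. So all of these relations hold in $B$, as do \eqref{R0}
and \eqref{R00}.

The remaining relations \eqref{H4}--\eqref{H6} ask for the vanishing of the
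following elements of $B$, which we call the {\em Hecke relators}:
\begin{gather*}
\tT_r\tT_s-\tT_s\tT_r\quad(|r-s|>1),\\
\tT_r\tT_{r+1}\tT_r-\tT_{r+1}\tT_r\tT_{r+1},\\
\textstyle\prod_{i\in I}(X_1-v_i)^{(\La,\al_i)}.
\end{gather*}
By \eqref{compact}, the relations \eqref{R4}--\eqref{R6} ask for the vanishing of
the {\em Khovanov--Lauda relators}:
\begin{gather*}
\tpsi_r\tpsi_s-\tpsi_s\tpsi_r\quad(|r-s|>1),\\
\tpsi_r\tpsi_{r+1}\tpsi_r-\tpsi_{r+1}\tpsi_r\tpsi_{r+1}-k_{r,r+2}(g_r-g_{r+1}),\\
\textstyle\sum_{\bi\in I^\al}y_1^{(\La,\al_{i_1})}e(\bi).
\end{gather*}

\begin{Theorem}\label{TRel}
Each Hecke relator is the corresponding Khovanov--Lauda relator multiplied on the
right by a unit of $\cO$.
\end{Theorem}

\begin{proof}
Substitute $\Theta_r=\Phi_ru_r$, and use equivariance to move the $u$'s to the
right. This gives
\begin{align*}
\Theta_r\Theta_s&=\Phi_r\Phi_s\,u_ru_s\qquad(|r-s|>1),\\
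\Theta_r\Theta_{r+1}\Theta_r&=\Phi_r\Phi_{r+1}\Phi_r\,u_{r+1}u_{r,r+2}u_r,\\
\Theta_{r+1}\Theta_r\Theta_{r+1}&=\Phi_{r+1}\Phi_r\Phi_{r+1}\,u_ru_{r,r+2}u_{r+1}.
\end{align*}
Now \eqref{I3} and \eqref{I4}, applied to both rows of \eqref{table}, prove the
claim for the first two kinds of relator. The units are $u_ru_s$ and
$u_ru_{r,r+2}u_{r+1}$. For the last relator, observe that the $\bi$-component of
$X_1-v_i$ is $\kappa_{i_1}y_1$ if $i=i_1$, and is an invertible power series if
$i\neq i_1$.
\end{proof}

\subsection{Proof of the Main Theorem}
By \S\ref{SBlocks} and Lemma~\ref{LNil}, we have homomorphisms \eqref{eval} from
$\cO$ to $H^\La_\al$ and to $R^\La_\al$. Apply Lemma~\ref{LUniv} to the first row
of \eqref{table} with the topological generators $X_s$, and to the second row
with the topological generators $e(\bi),y_s$. The conditions \eqref{univ} are
then \eqref{H1}--\eqref{H3} and \eqref{R1}--\eqref{R3} respectively. We obtain
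surjective homomorphisms
$$
\pi_H:B\to H^\La_\al,\quad\tT_r\mapsto T_r,\qquad\qquad
\pi_R:B\to R^\La_\al,\quad\tpsi_r\mapsto\psi_r.
$$
The first kills the Hecke relators and the second kills the Khovanov--Lauda
relators. By Theorem~\ref{TRel}, each of them kills both sets of relators.

It follows that the images of $e(\bi),y_r,\tpsi_r$ under $\pi_H$ satisfy all of
\eqref{R0}--\eqref{R6}. By \eqref{psidef} and \eqref{change}, these images are
the elements \eqref{gens}. So there is a homomorphism
$$
\rho:R^\La_\al\to H^\La_\al
$$
sending each generator to the element of the same name, and we must show that it
is bijective. The maps $\rho\circ\pi_R$ and $\pi_H$ agree on $\cO$, by the
uniqueness in \eqref{eval}, and on each $\tpsi_r$. Hence $\rho\circ\pi_R=\pi_H$.

In the same way, the images of $X_r,\tT_r$ under $\pi_R$ satisfy all of
\eqref{H1}--\eqref{H6}, so they define a homomorphism
$\sigma:H^\La_d\to R^\La_\al$. View
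$R^\La_\al=\bigoplus_{\bj\in I^\al}e(\bj)R^\La_\al$ as a left $H^\La_d$-module
through $\sigma$. By \eqref{Xdef} and Lemma~\ref{LNil}, the summand
$e(\bj)R^\La_\al$ lies in the $\bj$-weight space. Letting $e(\bi)\in H^\La_d$ act
on $1\in R^\La_\al$, we get $\sigma(e(\bi))=e(\bi)$ for $\bi\in I^\al$. Thus
$\sigma(e_\al)=1$, and $\sigma$ restricts to a unital homomorphism
$$
\sigma:H^\La_\al\to R^\La_\al.
$$
The maps $\sigma\circ\pi_H$ and $\pi_R$ agree on each $e(\bi)$ and $X_r$, hence on
each $y_r$, hence on $\cO$. They also agree on each $\tT_r$, so
$\sigma\circ\pi_H=\pi_R$.

We now have $\sigma\circ\rho\circ\pi_R=\pi_R$ and
$\rho\circ\sigma\circ\pi_H=\pi_H$. Since $\pi_R$ and $\pi_H$ are surjective,
$\rho$ and $\sigma$ are mutually inverse. \qed

\begin{thebibliography}{KoL2}

\bibitem[AK]{AK}
S. Ariki and K. Koike, A Hecke algebra of $(\Z/r\Z)\wr\mathfrak S_n$ and
construction of its irreducible representations, {\em Adv. Math.} {\bf 106}
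(1994), 216--243.

\bibitem[BE]{BE}
P. Bressler and S. Evens, The Schubert calculus, braid relations, and generalized
cohomology, {\em Trans. Amer. Math. Soc.} {\bf 317} (1990), 799--811.

\bibitem[B]{B}
J. Brundan, Centers of degenerate cyclotomic Hecke algebras and parabolic
category $\mathcal O$, {\em Represent. Theory} {\bf 12} (2008), 236--259.

\bibitem[BK]{BK}
J. Brundan and A. Kleshchev, Blocks of cyclotomic Hecke algebras and
Khovanov--Lauda algebras, {\em Invent. Math.} {\bf 178} (2009), 451--484;
arXiv:0808.2032.

\bibitem[G]{G}
E. Gutkin, Representations of Hecke algebras, {\em Trans. Amer. Math. Soc.}
{\bf 309} (1988), 269--277.

\bibitem[HM]{HM}
J. Hu and A. Mathas, Seminormal forms and cyclotomic quiver Hecke algebras of
type $A$, {\em Math. Ann.} {\bf 364} (2016), 1189--1254.

\bibitem[KL]{KL}
M. Khovanov and A. Lauda, A diagrammatic approach to categorification of quantum
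groups I, {\em Represent. Theory} {\bf 13} (2009), 309--347.

\bibitem[K]{K}
A. Kleshchev, {\em Linear and Projective Representations of Symmetric Groups},
Cambridge University Press, 2005.

\bibitem[KoL1]{KoL}
F. Kong and Z.-W. Li, The Brundan--Kleshchev isomorphism revisited,
arXiv:2102.06473.

\bibitem[KoL2]{KoL2}
F. Kong and Z.-W. Li, The cyclotomic non-degenerate Hecke algebras of arbitrary
Weyl groups, arXiv:2608.22016.

\bibitem[KK]{KK}
B. Kostant and S. Kumar, The nil Hecke ring and cohomology of $G/P$ for a
Kac--Moody group $G$, {\em Adv. Math.} {\bf 62} (1986), 187--237.

\bibitem[Lu]{Lu}
G. Lusztig, Affine Hecke algebras and their graded version, {\em J. Amer. Math.
Soc.} {\bf 2} (1989), 599--635.

\bibitem[LM]{LM}
S. Lyle and A. Mathas, Blocks of cyclotomic Hecke algebras, {\em Adv. Math.}
{\bf 216} (2007), 854--878.

\bibitem[R]{R}
R. Rouquier, 2-Kac--Moody algebras, arXiv:0812.5023.

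\bibitem[W]{W}
B. Webster, On graded presentations of Hecke algebras and their generalizations,
{\em Algebraic Combinatorics} {\bf 3} (2020), 1--38.

\end{thebibliography}

\end{document}
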